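\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\hypersetup{colorlinks,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}

\title[Almost closed one-parameter subgroups and dimension]{Almost closed one-parameter subgroups and the dimension of eGH limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

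\begin{document}

\begin{abstract}
N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez, and Zamora proved that the dimension of a group of isometries cannot drop under non-collapsed equivariant Gromov--Hausdorff convergence with a lower Ricci curvature bound. We give a short proof that needs neither the Gleason lemmas nor a blow-up. If the dimension dropped, the Borsuk--Ulam theorem would produce one-parameter subgroups that almost close up, and their limit would yield a non-trivial subgroup near the identity of a Lie group.

With one further lemma, we also recover their theorem on maximal small subgroups, and the versions of both results for good approximations.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

When a sequence of spaces converges, groups of isometries of those spaces subconverge to a group of isometries of the limit \cite{Fuk86,FY92}. This paper is about how the dimensions of these groups compare.

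Consider pointed complete Riemannian $n$-manifolds $(X_i,p_i)$ such that
\begin{equation}\label{eq:nc}
\ric(X_i)\geq -(n-1),\qquad \vol(B_1(p_i))\geq v>0,
\end{equation}
and closed groups $G_i\leq\iso(X_i)$ such that
\begin{equation}\label{eq:egh}
(X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p).
\end{equation}
The following is known.
\begin{enumerate}
\item Each $G_i$ is a Lie group, by Myers--Steenrod \cite{MS39}. So is $G$, by Cheeger--Colding \cite{CC00} (see also Colding--Naber \cite{CN12}).\label{known:lie}
\item By Pan--Rong \cite[Theorem 0.8]{PR18}, there is $\delta=\delta(n,v)>0$ such that every non-trivial subgroup $H\leq\iso(X_i)$ satisfies
\[ \sup_{h\in H}\ \sup_{x\in B_1(p_i)}d(hx,x)\geq\delta \]
(see also \cite[Theorem 93]{SZ23}).\label{known:nss}
\item With bounded orbits and a lower sectional curvature bound, Mazur--Rong--Wang \cite{MRW08} and Harvey \cite{Har16} showed that $G_i$ embeds in $G$ for large $i$. For unbounded orbits, Pan--Ye \cite{PY24} obtained lower bounds on $\dim G$ for certain sequences of abelian groups.
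\end{enumerate}

Harvey asked what remains true for non-compact groups, or under a Ricci bound alone. N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez, and Zamora answered with the following theorem.

\begin{mainthm}[{\cite[Theorem A]{NSZ25}}]\label{thm:A}
If \eqref{eq:nc} and \eqref{eq:egh} hold, then
\begin{equation}\label{eq:dim}
\limsup_{i\to\infty}\dim G_i\leq\dim G .
\end{equation}
\end{mainthm}

By the compactness theorem of \cite{FY92}, this applies along subsequences to the full isometry groups.

\begin{Cor}
If \eqref{eq:nc} holds and $(X_i,p_i)\xrightarrow{pGH}(X,p)$, then $\limsup_i\dim\iso(X_i)\leq\dim\iso(X)$.
\end{Cor}

Zamora \cite{Zam26} has since refined Theorem \ref{thm:A} to a statement about an ideal in the Lie algebra of $G$, using Theorem \ref{thm:A} as an input. We know of no proof other than the original one, which depends on the Gleason lemmas for approximate groups \cite{BGT12}.

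Our purpose is to give an elementary proof. As in \cite{NSZ25}, curvature enters only through facts \eqref{known:lie} and \eqref{known:nss}. Beyond these, we use the theorems of Arzel\`a--Ascoli, Tietze, and Borsuk--Ulam, and no result of \cite{NSZ25}.

\subsection{Small subgroups}

\begin{Def}\label{def:small}
Let $(X_i,p_i)$ be pointed proper metric spaces. Subgroups $H_i\leq\iso(X_i)$ form a \emph{small} sequence if
\[ \sup_{h\in H_i}\ \sup_{x\in B_r(p_i)}d(hx,x)\to0\quad\text{for every }r>0. \]
A sequence $G_i\leq\iso(X_i)$ has the \emph{NSS property} if every small sequence of subgroups $H_i\leq G_i$ is trivial from some index on.
\end{Def}

By facts \eqref{known:lie} and \eqref{known:nss}, Theorem \ref{thm:A} is a special case of the next statement.

\begin{mainthm}[\cite{NSZ25}]\label{thm:B}
Suppose \eqref{eq:egh} holds for pointed proper metric spaces and closed groups of isometries. If $G$ and all $G_i$ are Lie groups and the sequence $G_i$ has the NSS property, then \eqref{eq:dim} holds.
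\end{mainthm}

\begin{Rem}
As observed in \cite[Remark 1.6]{NSZ25}, these hypotheses also hold when $X_i$ and $X$ are $\mathrm{RCD}(K,N)$ spaces with a common essential dimension, by \cite{GS19,Sos18} and \cite[Theorem 93]{SZ23}. So our proof covers that case too.
\end{Rem}

When small subgroups are present, one can divide them out. We reprove this as well, although it plays no part in Theorems \ref{thm:A} and \ref{thm:B}.

\begin{mainthm}[{\cite[Theorem B]{NSZ25}}]\label{thm:C}
Suppose \eqref{eq:egh} holds for pointed proper metric spaces and closed groups of isometries, and that $G$ is a Lie group. Then some small sequence of compact subgroups $H_i\leq G_i$ eventually contains every other small sequence of subgroups.

Suppose also that, for some $R>0$ and all large $i$, the elements of $G_i$ that move $p_i$ by at most $R$ generate $G_i$. Then for large $i$, the subgroup $H_i$ is normal and $G_i/H_i$ is a Lie group of dimension at most $\dim G$. Moreover, the sequence $G_i/H_i\leq\iso(X_i/H_i)$ has the NSS property.
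\end{mainthm}

\subsection{Good approximations}

In \cite{NSZ25}, the results above are deduced from statements about \emph{good approximations}, which are almost homomorphisms $\phi_i:G_i\to G$ controlled on certain \emph{regular neighborhoods} $A_i\subset G_i$. We do not pass through this notion, but our arguments apply to it. The definitions are recalled in Section \ref{sec:good}.

\begin{mainthm}[{\cite[Theorems 1.11 and 1.12]{NSZ25}}]\label{thm:D}
Let $\phi_i:G_i\to G$ be good approximations to a Lie group $G$, with regular neighborhoods $A_i\subset G_i$.
\begin{itemize}
\item If the $G_i$ are Lie groups with the NSS property, then \eqref{eq:dim} holds.
\item In general, some small sequence of subgroups $H_i\leq G_i$ eventually contains every other one. For large $i$, it is normal in $\langle A_i\rangle$, and $\langle A_i\rangle/H_i$ is a Lie group of dimension at most $\dim G$.
\end{itemize}
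\end{mainthm}

\subsection{Outline}

Suppose $\dim G_i>k:=\dim G$. We extend a chart of $G$ near the identity to continuous maps $F_i:G_i\to\R^k$, and choose identity neighborhoods $U_i\subset G_i$ of a fixed small size. The vectors $\vv$ with $\exp([0,1]\vv)\subset U_i$ form a bounded symmetric open set in the Lie algebra of $G_i$. On its boundary, Borsuk--Ulam gives a vector $\vv_i$ with $F_i(\exp\vv_i)=F_i(\exp(-\vv_i))$. This forces $\exp\vv_i\to e$, so the arcs $\exp([0,1]\vv_i)$ almost close up. They stay in $\ov{U_i}$ and reach $\partial U_i$. In the limit they give a non-trivial subgroup of $G$ near the identity, which is impossible.

The idea of applying Borsuk--Ulam in the Lie algebra of $G_i$ is due to \cite{NSZ25}, and our open set is essentially the unit ball of the escape gauge used there. In that paper, the approximations are first blown up to have target $\R^k$. The Gleason lemmas then show that the gauge is uniformly comparable to a norm, so that an approximate Borsuk--Ulam theorem can be used on its unit sphere. The new point here is that the shape of the ball is irrelevant: boundedness and symmetry suffice. The final limit is in the spirit of the almost subgroups of Pan--Rong \cite{PR18}.

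Section \ref{sec:examples} contains two examples and Section \ref{sec:prelims} the background. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:charts} and \ref{sec:dimension}. The remaining Sections \ref{sec:max} and \ref{sec:good} prove Theorems \ref{thm:C} and \ref{thm:D}.

\section{Examples}\label{sec:examples}

The first example shows where the NSS property is used.

\begin{Exa}
Let the flat cylinder $X_i=\R\times(\R/i^{-1}\Z)$ act on itself by translations. The limit is $\R$ acting on itself, so the dimension drops. For large $i$, the ball $U_i$ of a fixed radius contains the circle factor. Hence the set of $\vv$ with $\exp([0,1]\vv)\subset U_i$ is an infinite strip, to which Borsuk--Ulam does not apply.
\end{Exa}

The second shows that \eqref{eq:dim} can be strict (compare \cite[Section 1]{Zam26}).

\begin{Exa}
Let $G_i=\R$ act on $X_i=(\R/i\Z)\times\R$ by $t\cdot(x,y)=(x+t,y+t/i^2)$. The sequence is non-collapsing, and the limit is $\R^2$ acting on itself. The set of elements of $G_i$ that move the base point by less than $1$ has more and more components. Our argument sees only the one containing $0$.
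\end{Exa}

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
A subset of a group is \emph{symmetric} if it contains $e$ and equals its inverse. We write $S^n$ for the set of products of $n$ elements of $S$, with $S^0=\{e\}$. Sequences may be indexed by any infinite set of positive integers.

Isometry groups of proper metric spaces carry the compact-open topology, which agrees with the topology of pointwise convergence. By Arzel\`a--Ascoli, the isometries that move a given point by at most a given amount form a compact set. We use the standard fact that a Lie group has an identity neighborhood containing no non-trivial subgroup.

\subsection{Gromov--Hausdorff convergence}\label{sec:gh}
Assume \eqref{eq:egh}, in the sense of \cite{Fuk86} as formulated in \cite{NSZ25}. Gluing the approximations along $X$, we obtain a metric $d$ on
\[ Z:=X\sqcup X_1\sqcup X_2\sqcup\cdots \]
that extends the given metrics, maps $\phi_i:G_i\to G$, and numbers $\varepsilon_i\to0$ with the following properties. We have $d(p_i,p)<\varepsilon_i$. The $1/\varepsilon_i$-balls about $p_i$ in $X_i$ and about $p$ in $X$ are at Hausdorff distance at most $\varepsilon_i$. Finally,
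\begin{equation}\label{eq:phi}
d(gy,\phi_i(g)x)\leq d(y,x)+\varepsilon_i
\end{equation}
for $g\in G_i$, $y\in X_i$, $x\in X$ whenever $d(gp_i,p_i)$, $d(y,p_i)$, and $d(x,p)$ are less than $1/(3\varepsilon_i)$.

In particular, each point of $X$ is a limit of points $x_i\in X_i$, and each bounded sequence $x_i\in X_i$ subconverges to a point of $X$. For $g_i\in G_i$ and $g\in G$, write
\[ g_i\to g\quad\text{if}\quad g_ix_i\to gx\ \text{ whenever }x_i\to x. \]
Such limits are unique and pass to subsequences. We need two more facts.

First, \emph{if $d(g_ip_i,p_i)$ is bounded, then $g_i$ subconverges to an element of $G$.} Indeed, $\phi_i(g_i)p$ is bounded by \eqref{eq:phi}, so $\phi_i(g_i)$ subconverges to some $g\in G$. Along that subsequence $g_i\to g$, again by \eqref{eq:phi}.

Second, \emph{subgroups $H_i\leq G_i$ are small if and only if every sequence $h_i\in H_i$ subconverges to $e$.} The forward implication is clear. If the $H_i$ are not small, there are $h_i\in H_i$ and a bounded sequence $x_i\in X_i$ with $d(h_ix_i,x_i)\geq c>0$. We may assume that $x_i$ converges, and then no subsequence of $h_i$ tends to $e$.

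\subsection{The Borsuk--Ulam theorem}
We use the classical version for symmetric domains. No regularity of the boundary is required.

\begin{Thm}[{Borsuk--Ulam, see \cite[\S4]{Dei85}}]\label{thm:bu}
Let $\Omega\subset\R^m$ be a bounded open set with $0\in\Omega=-\Omega$. If $k<m$ and $f:\partial\Omega\to\R^k$ is continuous, then $f(\vv)=f(-\vv)$ for some $\vv\in\partial\Omega$.
\end{Thm}

\section{From eGH convergence to charts}\label{sec:charts}

In this section we transfer a coordinate chart from $G$ to the groups $G_i$.

\begin{Lem}\label{lem:chart}
Assume \eqref{eq:egh}, with $G$ a Lie group of dimension $k$. Then there are
\begin{itemize}
\item symmetric sets $U\subset K\subset G$, with $U$ open, $K$ compact, and no non-trivial subgroup contained in $K$,
\item open, symmetric, precompact sets $U_i\subset G_i$,
\item a continuous injection $F:K\to\R^k$ and continuous maps $F_i:G_i\to\R^k$,
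\end{itemize}
such that the following hold.
\begin{enumerate}[label=(\Roman*)]
\item $e\to e$, and if $g_i\to g$ and $h_i\to h$, then $g_ih_i^{-1}\to gh^{-1}$.\label{I}
\item Every sequence $g_i\in\ov{U_i}$ subconverges to an element of $K$.\label{II}
\item If $g_i\to g\in U$, then $g_i\in U_i$ for large $i$.\label{III}
\item If $g_i\to g\in K$, then $F_i(g_i)\to F(g)$.\label{IV}
\end{enumerate}
The set $K$ can be taken inside any prescribed identity neighborhood.
\end{Lem}

\begin{proof}
To prove \ref{I}, let $x_i\to x$ and choose $y_i\to h^{-1}x$. Then $d(h_i^{-1}x_i,y_i)=d(x_i,h_iy_i)\to0$. So $h_i^{-1}x_i\to h^{-1}x$, and hence $g_ih_i^{-1}x_i\to gh^{-1}x$.

Take an arbitrarily small identity neighborhood $N\subset G$ that contains no non-trivial subgroup and carries a chart $F:N\to\R^k$. Since $G$ has the topology of pointwise convergence, there are $\varepsilon>0$ and a tuple $\mathbf{x}=(p,x^1,\dots,x^m)\in X^{m+1}$ with
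\[ K:=\{g\in G\mid d(g\mathbf{x},\mathbf{x})\leq\varepsilon\}\subset N. \]
Here the groups act diagonally on tuples, and $Z^{m+1}$ has the maximum metric. Choose tuples $\mathbf{x}_i\in X_i^{m+1}$ with first entry $p_i$ and $\mathbf{x}_i\to\mathbf{x}$, and put
\[ U:=\{g\in G\mid d(g\mathbf{x},\mathbf{x})<\varepsilon\},\qquad U_i:=\{g\in G_i\mid d(g\mathbf{x}_i,\mathbf{x}_i)<\varepsilon\}. \]
If $g_i\to g$, then $g_i\mathbf{x}_i\to g\mathbf{x}$. This gives \ref{III} and, together with the first fact in Section \ref{sec:gh}, also \ref{II}.

The stabilizer of $\mathbf{x}$ in $G$ is a subgroup contained in $K$, so it is trivial. Thus $g\mapsto g\mathbf{x}$ embeds $K$ as a compact subset of $Z^{m+1}$. By Tietze's theorem, there is a continuous map $\Phi:Z^{m+1}\to\R^k$ with $\Phi(g\mathbf{x})=F(g)$ for all $g\in K$. The maps $F_i(g):=\Phi(g\mathbf{x}_i)$ satisfy \ref{IV}.
\end{proof}

\begin{Lem}\label{lem:trap}
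If $\langle h_i\rangle\subset\ov{U_i}$, then $h_i$ subconverges to $e$. Consequently, if the sequence $G_i$ has the NSS property, then for large $i$ the set $\ov{U_i}$ contains no non-trivial subgroup.
\end{Lem}

\begin{proof}
By \ref{II} we may assume $h_i\to h$. By \ref{I} and \ref{II}, all powers of $h$ lie in $K$, so $h=e$. It follows that any sequence of subgroups contained in the sets $\ov{U_i}$ is small.
\end{proof}

\section{Charts and dimension}\label{sec:dimension}

We now prove Theorems \ref{thm:A} and \ref{thm:B}. The first step concerns a single Lie group.

\begin{Lem}\label{lem:loop}
Let $L$ be a Lie group and $V\subset L$ an open symmetric set whose closure contains no non-trivial subgroup. If $k<\dim L$ and $f:L\to\R^k$ is continuous, then some one-parameter subgroup $\gamma:\R\to L$ satisfies
\[ \gamma([0,1])\subset\ov V,\qquad \gamma([0,1])\not\subset V,\qquad f(\gamma(1))=f(\gamma(-1)). \]
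\end{Lem}

\begin{proof}
Fix any norm on the Lie algebra $\mathfrak{l}$ of $L$, and let
\[ \Omega:=\{\vv\in\mathfrak{l}\mid\exp(t\vv)\in V\text{ for all }t\in[0,1]\}. \]
This set is open because $[0,1]$ is compact, and $0\in\Omega=-\Omega$ because $V$ is symmetric.

It is also bounded. Otherwise there are $\vv_j\in\Omega$ with $\|\vv_j\|\to\infty$ and $\vv_j/\|\vv_j\|\to\ww$. Then $\exp(t\ww)=\lim_j\exp(t\vv_j/\|\vv_j\|)\in\ov V$ for every $t\in\R$, so $\ov V$ contains a non-trivial subgroup.

Theorem \ref{thm:bu} gives $\vv\in\partial\Omega$ with $f(\exp\vv)=f(\exp(-\vv))$. Let $\gamma(t):=\exp(t\vv)$. The first two assertions hold because $\vv\in\ov\Omega$ and $\vv\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the data of Lemma \ref{lem:chart}, and suppose that $\dim G_i>k$ along a subsequence. By Lemma \ref{lem:trap}, we can apply Lemma \ref{lem:loop} to $(G_i,U_i,F_i)$ for large $i$. This gives one-parameter subgroups $\gamma_i$ and times $t_i\in[0,1]$ with
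\[ \gamma_i([0,1])\subset\ov{U_i},\qquad\gamma_i(t_i)\notin U_i,\qquad F_i(\gamma_i(1))=F_i(\gamma_i(-1)). \]
By \ref{II}, we may assume that $\gamma_i(1)\to a\in K$ and $\gamma_i(t_i)\to b\in K$. By \ref{III}, $b\neq e$.

By \ref{I} and \ref{IV}, $F(a)=F(a^{-1})$, so $a=a^{-1}$. Thus $\{e,a\}$ is a subgroup contained in $K$, and therefore $a=e$.

Fix an integer $r\geq1$, and write $rt_i=q_i+s_i$ with $q_i\in\{0,\dots,r\}$ and $s_i\in[0,1)$. Along a subsequence on which $q_i$ is constant, \ref{I} gives
\[ \gamma_i(s_i)=\gamma_i(1)^{-q_i}\gamma_i(t_i)^r\to b^r . \]
Since $\gamma_i(s_i)\in\ov{U_i}$, we get $b^r\in K$ from \ref{II}. As $K$ is symmetric, it contains the non-trivial subgroup $\langle b\rangle$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The groups $G_i$ and $G$ are Lie groups by fact \eqref{known:lie} of the introduction, and the sequence $G_i$ has the NSS property by fact \eqref{known:nss}. Apply Theorem \ref{thm:B}.
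\end{proof}

\section{Maximal small subgroups}\label{sec:max}

In this section we prove Theorem \ref{thm:C}. After Lemma \ref{lem:chart}, the spaces $X_i$ played no role. We make this explicit so that the argument can be applied to quotient groups.

\begin{Def}\label{def:charted}
Let $G_i$ be locally compact Hausdorff groups and $G$ a Lie group of dimension $k$. A \emph{charted convergence} consists of
\begin{itemize}
\item a rule assigning a single limit in $G$ to certain sequences $g_i\in G_i$, which passes to subsequences and ignores finitely many terms;
\item data $U,K,U_i,F,F_i$ as in Lemma \ref{lem:chart}, defined for large $i$ and satisfying \ref{I}--\ref{IV}, such that $K^4$ contains no non-trivial subgroup.
\end{itemize}
Subsets $S_i\subset G_i$ are \emph{bounded} if every sequence $s_i\in S_i$ subconverges, and \emph{small} if every such sequence subconverges to $e$. The NSS property is defined from this notion of smallness.
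\end{Def}

By Lemma \ref{lem:chart}, eGH convergence to a Lie group is charted, and by Section \ref{sec:gh} the two notions of small subgroups agree. Lemma \ref{lem:trap} and the proof of Theorem \ref{thm:B} use only Definition \ref{def:charted}. Hence:
\begin{equation}\label{eq:charted}
\text{\eqref{eq:dim} holds for every charted convergence of NSS Lie groups.}
\end{equation}

We need two more tools. The first is classical.

\begin{Thm}[Gleason--Yamabe \cite{Gle52,Yam53}]\label{thm:gy}
A locally compact Hausdorff group is a Lie group if some identity neighborhood contains no non-trivial subgroup.
\end{Thm}

The second is a Hilbert space form of the convolution trick that Gleason and Yamabe used to trap subgroups (see \cite{Tao14} and \cite[Section 8]{BGT12}).

\begin{Lem}\label{lem:diffusion}
Let $L$ be a locally compact Hausdorff group with left Haar measure $\mu$, and let $V\subset L$ be open, symmetric, and precompact, with $\mu(V^2)\leq C\mu(V)$. Let $Q\subset L$ be a symmetric set that is closed under powers and under conjugation by its own elements. If $Q^n\subset V$ with $n\geq1$, then $Q^m\subset V^4$ for all $m<n^2/C$.
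\end{Lem}

\begin{proof}
Let $L$ act on the real Hilbert space $L^2(\mu)$ by left translations, and put
\[ u_0:=\sum_{j=0}^{n-1}\mathbf{1}_{Q^jV},\qquad u:=u_0/\|u_0\|,\qquad\sigma^2:=C/n^2. \]
The function $u_0$ equals $n$ on $V$ and vanishes outside $V^2$. For $q\in Q$, the difference $qu_0-u_0$ is at most $1$ in absolute value and vanishes outside $Q^nV\subset V^2$. Hence $\|qu-u\|\leq\sigma$.

Let $w=hu$ with $h\in\langle Q\rangle$. Since $h^{-1}Qh=Q$, we also have $\|qw-w\|\leq\sigma$ for all $q\in Q$. For $q\in Q$ and $r\geq1$,
\[ r\langle u-qu,w\rangle=\langle u-q^ru,w\rangle+\sum_{j=0}^{r-1}\langle u-qu,w-q^{-j}w\rangle\leq2+r\sigma^2, \]
because $q^{-j}\in Q$. Letting $r\to\infty$ gives $\langle u-qu,w\rangle\leq\sigma^2$.

Now let $g=q_1\cdots q_m\in Q^m$ and $g_j:=q_1\cdots q_j$, with $g_0=e$. Then
\[ 1-\langle gu,u\rangle=\sum_{j=1}^m\langle u-q_ju,g_{j-1}^{-1}u\rangle\leq m\sigma^2<1. \]
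So $gV^2$ meets $V^2$, and $g\in V^4$.
\end{proof}

The sets $H_i$ below are the zero sets of an escape norm, as in \cite[Proposition 9.2]{BGT12} and \cite{NSZ25}.

\begin{Thm}\label{thm:max}
For a charted convergence, let $H_i:=\{g\in G_i\mid\langle g\rangle\subset\ov{U_i}\}$. For large $i$ these are compact subgroups. They form a small sequence, which eventually contains every small sequence of subgroups.

Let $S_i\supset U_i$ be bounded symmetric sets and $L_i:=\langle S_i\rangle$. Then for large $i$, $H_i$ is normal in $L_i$, and $L_i/H_i$ is a Lie group of dimension at most $k$.
\end{Thm}

\begin{proof}
The sets $H_i$ are compact, symmetric, and closed under powers. They are small by Lemma \ref{lem:trap}. By \ref{III}, small sets lie in $U_i$ for large $i$. In particular, small subgroups lie in $H_i$ for large $i$.

\smallskip
\emph{Step 1: bounded symmetric sets $S_i$ normalize $H_i$ for large $i$.}
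Otherwise, since $H_i$ is closed under powers, there are sequences $s_i\in S_i$ and $h_i\in H_i$ with $s_ih_is_i^{-1}\notin\ov{U_i}$. But this sequence subconverges to $e$ by \ref{I}, contradicting \ref{III}.

\smallskip
\emph{Step 2: there is $C$ with $\mu_i(U_i^2)\leq C\mu_i(U_i)$ for large $i$, where $\mu_i$ is a left Haar measure.}
Since $K^2$ is compact, there is an integer $C$ such that among any $C+1$ elements of $K^2$ there are two, $g$ and $g'$, with $g^{-1}g'\in U$. By \ref{I}--\ref{III}, the same holds for $U_i^2$ and $U_i$ when $i$ is large. Take a maximal subset of $U_i^2$ in which $g^{-1}g'\notin U_i$ for all $g\neq g'$. It has at most $C$ elements, and the corresponding translates $gU_i$ cover $U_i^2$.

\smallskip
\emph{Step 3: $H_i$ is a group for large $i$.}
It suffices to show $\langle H_i\rangle\subset U_i$. If this fails for infinitely many $i$, let $n_i$ be the largest integer with $H_i^{n_i}\subset U_i$. The sets $H_i^n$ are small for each fixed $n$, so $n_i\to\infty$. Choose
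\[ g_i\in H_i^{n_i+1}\setminus U_i\subset U_iH_i . \]
We may assume $g_i\to g$, and $g\neq e$ by \ref{III}. By Steps 1 and 2, Lemma \ref{lem:diffusion} applies with $Q=H_i$ and $V=U_i$. For fixed $r\geq1$ and large $i$ we have $r(n_i+1)<n_i^2/C$, so $g_i^r\in U_i^4$. Hence $g^r\in K^4$ for all $r\geq1$, and $\langle g\rangle\subset K^4$. This is a contradiction.

\smallskip
\emph{Step 4: the quotients.}
The subgroup $L_i$ is open, and $H_i\trianglelefteq L_i$ for large $i$ by Step 1. Say that cosets in $L_i/H_i$ converge to $g$ if some choice of representatives does. This limit is unique because $H_i$ is small. Let $U_i'$ be the image of $U_i$ in $L_i/H_i$, so that $\ov{U_i'}$ is the image of $\ov{U_i}$. Put
\[ F_i'(gH_i):=\int_{H_i}F_i(gh)\,dh, \]
using the Haar probability measure on $H_i$. Properties \ref{I}--\ref{III} pass directly to the quotients. So does \ref{IV}: if $g_i\to g\in K$, then $\sup_{h\in H_i}|F_i(g_ih)-F(g)|\to0$, because $H_i$ is small. Thus the quotients have a charted convergence to $G$.

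Small subgroups of $L_i/H_i$ have small preimages, so they are eventually trivial. By Lemma \ref{lem:trap} and Theorem \ref{thm:gy}, $L_i/H_i$ is a Lie group for large $i$. The dimension bound now follows from \eqref{eq:charted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:max}, replacing $H_i$ by $\{e\}$ for finitely many $i$. For the second part, take
\[ S_i:=U_i\cup\{g\in G_i\mid d(gp_i,p_i)\leq R\}, \]
so that $L_i=G_i$ for large $i$.

It remains to check the NSS property for the actions on $X_i/H_i$. Suppose that subgroups $N_i\leq G_i$ containing $H_i$ act on $X_i/H_i$ as a small sequence. For $g\in N_i$ and $x\in X_i$,
\[ d(gx,x)\leq d_{X_i/H_i}([gx],[x])+\sup_{h\in H_i}d(hx,x). \]
So $N_i$ is small, and $N_i=H_i$ for large $i$. Taking $N_i$ to be the kernel of the action also shows that $G_i/H_i$ acts effectively for large $i$. The action is proper because $H_i$ is compact, so $G_i/H_i$ is a closed subgroup of $\iso(X_i/H_i)$.
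\end{proof}

\section{Good approximations}\label{sec:good}

We recall \cite[Definitions 1.8 and 1.9]{NSZ25}. Maps $\phi_i:G_i\to G$ between locally compact Hausdorff groups are \emph{good approximations}, with open, symmetric, precompact \emph{regular neighborhoods} $A_i\subset G_i$ and $A\subset G$, if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item Each non-empty open subset of $A$ eventually meets $\phi_i(A_i)$.\label{G1}
\item Each neighborhood of $\ov A$ eventually contains $\phi_i(A_i)$.\label{G2}
\item If $n$ is fixed and $g_i,h_i\in A_i^n$, then $\phi_i(g_ih_i)^{-1}\phi_i(g_i)\phi_i(h_i)\to e$.\label{G3}
\item If $n$ is fixed and $E\subset A$ is compact, then eventually $A_i^n\cap\phi_i^{-1}(E)\subset A_i$.\label{G4}
\item Each identity neighborhood of $G$ eventually contains the image under $\phi_i$ of an identity neighborhood of $G_i$.\label{G5}
\end{enumerate}
In this setting, subgroups $H_i$ are \emph{small} if eventually $H_i\subset A_i$, and $\phi_i(h_i)\to e$ for all choices of $h_i\in H_i$. Condition \ref{G1} will not be needed.

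\begin{proof}[Proof of Theorem \ref{thm:D}]
We construct a charted convergence. Write $g_i\to g$ if $\phi_i(g_i)\to g$ and, for some fixed $n$, $g_i\in A_i^n$ for large $i$. Then \ref{I} follows from \ref{G3}, and the sets $A_i^n$ are bounded by \ref{G2}. By \ref{G4}, if $g_i\to g\in A$, then $g_i\in A_i$ for large $i$. In particular, the small subgroups just defined are those of Definition \ref{def:charted}.

Choose a compact symmetric identity neighborhood $K\subset A$ such that $K^4$ contains no non-trivial subgroup and some continuous map $F:G\to\R^k$ is injective on $K$. Let $U$ be the interior of $K$. By \ref{G5} and a diagonal argument, there are open symmetric sets $W_i\subset A_i$ such that every sequence $w_i\in W_i$ converges to $e$. Put
\[ T_i:=A_i\cap\phi_i^{-1}(K),\qquad U_i:=T_iW_i\cup(T_iW_i)^{-1}. \]
Property \ref{III} holds because $T_i\subset U_i$. Property \ref{II} holds because $\ov{U_i}\subset U_iW_i$ and every sequence in $T_i$ subconverges in $K$.

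Cover $\ov{A_i}$ by finitely many sets $cW_i$ with $c\in A_i$. Take continuous functions $\rho_c\geq0$ supported in $cW_i$ whose sum is $1$ on $\ov{A_i}$, and put
\[ F_i:=\sum_c\rho_c\,F(\phi_i(c)). \]
Suppose $g_i\to g\in K$. Then $g_i\in A_i$ for large $i$. Any centers $c_i$ with $\rho_{c_i}(g_i)\neq0$ lie in $g_iW_i$, so $\phi_i(c_i)\to g$. This proves \ref{IV}.

The first assertion now follows from \eqref{eq:charted}, and the second from Theorem \ref{thm:max} with $S_i=A_i^2$.
\end{proof}

\end{document}
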